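\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\RT}{\texttt{RT}}
\newcommand{\MP}{\texttt{MP}}
\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\zug}[1]{\langle #1 \rangle}

\title{A Short Proof for Mean-Payoff Poorman-Bidding Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em bidding game}, two players move a token along the edges of a graph, and an auction decides who makes each move. Under {\em poorman} bidding, the winner's payment leaves the game. Avni, Henzinger, and Ibsen-Jensen proved that the value of a strongly-connected mean-payoff poorman game with budget ratio $r$ is the value of the {\em random-turn game} in which a coin of bias $r$ replaces the auction. We give a short, self-contained proof. A player whose current ratio is $\rho>r$ bids in proportion to $(\rho-r)^2$. A single application of the identity $x^2-d^2=(x-d)(x+d)$ then ties $1/(\rho-r)$ to the accumulated weight. The strategy is exactly optimal, depends only on the current vertex and budgets, and keeps the accumulated weight from falling more than a constant below its target.
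\end{abstract}

\section{Introduction}
Games of infinite duration on graphs are a standard model for a system that interacts with its environment forever. Two players move a token, and the resulting infinite path determines the outcome. In a {\em mean-payoff} game the vertices carry weights. One player, Max, wants the long-run average weight to be high, and the other, Min, wants it to be low.

In {\em bidding games}, which are due to Lazarus et al.~\cite{LLPU96,LLPSU99}, the players have budgets and each move is sold to the higher bidder. The winning bid goes to the opponent under {\em Richman} bidding and is discarded under {\em poorman} bidding. Max's share of the total budget is called his {\em ratio}.

The main theorem of Avni, Henzinger, and Ibsen-Jensen~\cite{AHI18} says what a ratio $r$ is worth in a strongly-connected mean-payoff poorman game $\G$. Let $c$ be the value of the {\em random-turn game} $\RT^r(\G)$, in which each move is given to Max with probability $r$ and to Min otherwise. If Max's initial ratio is above $r$, he can guarantee a payoff of at least $c$ in $\G$. If it is below $r$, Min can guarantee at most $c$.

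The random-turn game tells Max where to move, and it assigns to each vertex a {\em strength} that measures how much the move matters. The hard part of the known proofs is to scale the strengths into bids so that a finite budget lasts forever. We show that the following rule does this.
\begin{center}
{\em With a current ratio of $\rho$, bid the fraction $s\cdot(\rho-r)^2$ of the total budget,\\ where $s\in[0,1)$ is the normalized strength of the current vertex.}
\end{center}
The analysis follows a single number, $x=1/(\rho-r)$. Each round earns Max an amortized weight of at least some $d$ with $|d|\le s$, measured relative to $c$ and in the same normalization. The same round changes $x$ to at most
\[
\frac{x^2-s}{x-d}\ \le\ \frac{x^2-d^2}{x-d}\ =\ x+d .
\]
Since $x$ stays positive, Max's total loss never exceeds the initial value of $x$. The complete argument is the proof of Lemma~\ref{lem:bid}. We also prove the standard facts on random-turn games that it needs, so the proof relies on no earlier result about bidding games or stochastic games.

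\paragraph*{Related work}
We know of three earlier proofs of the theorem. They share a framework from~\cite{AHI18}: strengths are derived from {\em potentials}, and a lemma on paths relates the accumulated weight to the total strengths of the biddings won and of the biddings lost. They differ in how they scale the bids.
\begin{itemize}
\item In~\cite{AHI18}, Max simulates a walk on a {\em budget sequence}. The steps of the walk are defined separately for $r\ge 1/2$ and $r<1/2$. Two inequalities between rational functions keep the budget ahead of the walk, and a further argument keeps the walk away from $0$.
\item Avni, Henzinger, and \v{Z}ikeli\'c~\cite{AHZ19} treat the more general {\em taxman} bidding. They introduce a slack parameter and construct two sequences that satisfy four constraints. The strategies come within any prescribed error of the value.
\item Avni, Jecker, and \v{Z}ikeli\'c~\cite{AJZ21} give the simplest proof that we know of. They pass to an auxiliary game with asymmetric payments and maintain an exponential invariant, whose base is tuned to the permitted error by means of a {\em shift function}. These strategies also come within a prescribed error of the value.
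\end{itemize}
The present proof has no auxiliary walk, sequence, or game, no error parameter, and no separate accounting of wins and losses. It nevertheless gives the strong guarantee of~\cite{AHI18}, namely the exact value with a bounded total loss.

Several ingredients are borrowed. Potentials and strengths were brought to poorman games in~\cite{AHI18}, following the solution of Richman games in~\cite{AHC19}. Reading the bid off the current budget is an idea of~\cite{AJZ21}. The closest precursor of our calculation is the warm-up in~\cite[Section~4.1]{AHI18}, which reproves a result of~\cite{LLPSU99} on a two-vertex game with $r=1/2$ by arranging the money in a square and bidding one of its cells. The general budget sequence of~\cite{AHI18} also pairs an excess of order $1/x$ with a bid of order $1/x^2$. Our contribution is to define $x$ from the actual ratio and to observe that one inequality then handles all graphs, all ratios, and both outcomes of a bidding.

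\section{Preliminaries}
A {\em mean-payoff game} is a triple $\G=\zug{V,E,w}$, where $\zug{V,E}$ is a finite directed graph and $w:V\to\Real$. We write $N(v)=\{u:\zug{v,u}\in E\}$ and assume that this set is never empty. The game is {\em strongly connected} if its graph is. For an infinite path $\pi=v_0,v_1,\ldots$, the {\em energy} after $n$ rounds is $\En(\pi^n)=\sum_{0\le i<n}w(v_i)$, and the {\em payoff} is $\liminf_{n\to\infty}\En(\pi^n)/n$.

\paragraph{Strategies and plays}
The players start with non-negative budgets whose sum is positive. In each round they simultaneously choose non-negative bids within their budgets. The higher bidder pays his or her bid to the bank and moves the token from its vertex $v$ to a vertex of $N(v)$. Ties may be broken in any way. The {\em ratio} is Max's current budget divided by the current sum of the budgets, so it does not depend on the unit of money. A {\em strategy} maps each history to a bid and a move. Max {\em can guarantee} $c$ if he has a strategy under which every play has payoff at least $c$. Min can guarantee $c$ if she has a strategy under which every play has payoff at most $c$.

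\begin{definition}\label{def:value}
{\bf (Mean-payoff value).} A number $c$ is the value of a strongly-connected game $\G$ with respect to $r\in[0,1]$, written $\MP^r(\G)$, if the following hold from every initial vertex.
\begin{itemize}
\item If $r<1$, then $c$ is the largest number that Max can guarantee from every initial ratio above $r$.
\item If $r>0$, then $c$ is the smallest number that Min can guarantee from every initial ratio below $r$.
\end{itemize}
\end{definition}

\paragraph{Random-turn games}
The game $\RT^r(\G)$ is played on the same weighted graph, without budgets. In each round an independent coin gives the move to Max with probability $r$ and to Min with probability $1-r$. Its value $\MP(\RT^r(\G))$ is the number $c$ such that, from every vertex, Max can ensure an expected payoff of at least $c$ and Min can ensure an expected payoff of at most $c$. Lemma~\ref{lem:RT} shows that this number exists when $\G$ is strongly connected.

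\section{Strongly-Connected Mean-Payoff Poorman Games}

\subsection{Warm up: winning a fraction of the biddings}
The general proof does not depend on this section, but the whole idea appears in it. Let $r\in(0,1)$, and suppose that Max starts with ratio $r+\epsilon$ and wants to win a fraction $r$ of the biddings.

Write his current ratio as $r+1/x$, where $x>1$, and choose the unit of money so that the total budget is $x^2$. Max then owns an $r$-fraction of the total, plus a {\em surplus} of $x$. He bids $1$. If he wins, the total becomes $x^2-1$ and his surplus becomes $x-(1-r)$. If he loses, the worst case is that Min pays exactly $1$. The total again becomes $x^2-1$, and his surplus becomes $x+r$. Put $d=1-r$ for a win and $d=-r$ for a loss. In both cases the new ratio is $r+1/x'$, where
\[
0<x'\le\frac{x^2-1}{x-d}\le\frac{x^2-d^2}{x-d}=x+d .
\]
If Max wins $k$ of the first $n$ biddings, the numbers $d$ add up to $k-rn$. Initially $x=1/\epsilon$, and so $k>rn-1/\epsilon$.

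\subsection{Potentials and strengths}\label{sec:pot}
This section concerns only random-turn games, and its content is classical. The first lemma is a special case of the nonlinear Perron--Frobenius theorem of Gaubert and Gunawardena~\cite{GG04}. We prove it directly, by the usual method of letting a discount vanish (see~\cite{Put05}).

\begin{lemma}\label{lem:pot}
For every strongly-connected game $\G$ and every $r\in[0,1]$, there are $c\in\Real$ and $\Pot:V\to\Real$ such that, for all $v\in V$,
\begin{equation}\label{eq:pot}
\Pot(v)+c\ =\ w(v)+r\max_{u\in N(v)}\Pot(u)+(1-r)\min_{u\in N(v)}\Pot(u).
\end{equation}
\end{lemma}
\begin{proof}
The equation is preserved when $(w,r,\Pot,c)$ is replaced by $(-w,1-r,-\Pot,-c)$, so we may assume $r>0$. Write its right-hand side as $(T\,\Pot)(v)$. The operator $T$ commutes with adding a constant and is nonexpansive in the maximum norm. For $\eta>0$, the contraction $T/(1+\eta)$ has a fixed point $f$. From $(1+\eta)\|f\|=\|Tf\|\le\|w\|+\|f\|$ we get $\|\eta f\|\le\|w\|$.

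The function $h=f-\min f$ is non-negative and satisfies $Th=h+\eta f$. Hence, for every edge $\zug{v,u}$,
\[
r\cdot h(u)\ \le\ (Th)(v)-w(v)\ \le\ h(v)+2\|w\| .
\]
Now $h$ vanishes at some vertex, from which every vertex is reachable in fewer than $|V|$ steps. Thus $h$ is bounded independently of $\eta$. Let $\eta\to0$ along a sequence for which $h$ converges to a function $\Pot$ and $\eta\min f$ converges to a number $c$. In the limit, $Th=h+\eta h+\eta\min f$ becomes~\eqref{eq:pot}.
\end{proof}

Fix $\G$, $r$, and a solution of~\eqref{eq:pot}, and fix any $H>\max\Pot-\min\Pot$. We call $\Pot(v)$ the {\em potential} of $v$. Let $v^+$ and $v^-$ be vertices of largest and smallest potential in $N(v)$. The {\em strength} of $v$ is $\St(v)=\Pot(v^+)-\Pot(v^-)$, which lies in $[0,H)$. The {\em amortized weight} of an edge $\zug{v,u}$ is
\[
a(v,u)=w(v)-c+\Pot(u)-\Pot(v).
\]
Equation~\eqref{eq:pot} says that, for every $u\in N(v)$,
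\begin{equation}\label{eq:step}
-r\cdot\St(v)\ =\ a(v,v^-)\ \le\ a(v,u)\ \le\ a(v,v^+)\ =\ (1-r)\cdot\St(v).
\end{equation}
Along a path $\pi=v_0,v_1,\ldots$ the potentials telescope, so
\begin{equation}\label{eq:sum}
\Big|\sum_{0\le i<n}a(v_i,v_{i+1})-\big(\En(\pi^n)-cn\big)\Big|<H .
\end{equation}

\begin{lemma}\label{lem:RT}
We have $\MP(\RT^r(\G))=c$. Moreover, $|\MP(\RT^p(\G))-c|\le|p-r|\cdot H$ for every $p\in[0,1]$.
\end{lemma}
\begin{proof}
Let Max always move from $v$ to $v^+$ in $\RT^p(\G)$. Let $m_i$ be the expectation of $a(v_i,v_{i+1})$ given the history up to $v_i$. Whatever Min does, \eqref{eq:step} gives $m_i\ge(p-r)\St(v_i)\ge-|p-r|H$. The averages of a uniformly bounded martingale difference sequence tend to $0$ almost surely~\cite{Azu67}. Applying this to $a(v_i,v_{i+1})-m_i$ and using~\eqref{eq:sum}, we find that the payoff is almost surely at least $c-|p-r|H$. In the same way, by moving to $v^-$, Min makes it almost surely at most $c+|p-r|H$.

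The case $p=r$ is the first claim. Since $r$ was arbitrary, the value exists for every bias, and the two bounds give the second claim.
\end{proof}

\subsection{Bidding the square of the excess ratio}
\begin{definition}\label{def:strategy}
{\bf (The square strategy).} At a vertex $v$ with current ratio $\rho>r$, Max bids the fraction $(\rho-r)^2\cdot\St(v)/H$ of the current total budget. If he wins, he moves to $v^+$.
\end{definition}

\begin{lemma}\label{lem:bid}
Suppose that the initial ratio is $r+\epsilon$, with $\epsilon>0$. From every initial vertex, the square strategy is legal and keeps the ratio above $r$, and every resulting path $\pi$ satisfies $\En(\pi^n)\ge cn-H/\epsilon$ for all $n$.
\end{lemma}
\begin{proof}
Replacing $w$ by $(w-c)/H$ and $\Pot$ by $\Pot/H$, we may assume that $c=0$ and $H=1$. This does not change the strategy.

Consider a round that starts at $v$ with a ratio above $r$ and ends at $u$. Write the ratio as $r+1/x$. Since it is at most $1$, we have $x\ge1$. Choose the unit of money so that the total budget is $x^2$. Then Max owns $rx^2+x$ and bids $s=\St(v)$, which is legal because $s<1\le x$.

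Put $d=(1-r)s$ if Max wins the bidding and $d=-rs$ if he loses it. Then $|d|\le s<1$, and $d\le a(v,u)$ by~\eqref{eq:step}. If Max wins, he pays $s$, and if Min wins, she pays at least $s$. So the new ratio $\rho'$ satisfies, respectively,
\[
\rho'=\frac{rx^2+x-s}{x^2-s}=r+\frac{x-d}{x^2-s}
\qquad\text{or}\qquad
\rho'\ge\frac{rx^2+x}{x^2-s}=r+\frac{x-d}{x^2-s}.
\]
Both $x-d$ and $x^2-s$ are positive, so $\rho'>r$. Writing $\rho'=r+1/x'$ and using $d^2\le s$, we obtain
\begin{equation}\label{eq:key}
x'\ \le\ \frac{x^2-s}{x-d}\ \le\ \frac{x^2-d^2}{x-d}\ =\ x+d\ \le\ x+a(v,u).
\end{equation}
The number $x$ starts at $1/\epsilon$ and is always at least $1$. Summing~\eqref{eq:key} over $n$ rounds therefore gives $\sum_{i<n}a(v_i,v_{i+1})\ge1-1/\epsilon$. By~\eqref{eq:sum}, we have $\En(\pi^n)\ge-1/\epsilon$.
\end{proof}

\subsection{Completing the proof}
\begin{theorem}\label{thm:main}
For every strongly-connected mean-payoff poorman game $\G$ and every $r\in[0,1]$, we have $\MP^r(\G)=\MP(\RT^r(\G))$.
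\end{theorem}
\begin{proof}
By Lemma~\ref{lem:RT}, the right-hand side is $c$. By Lemma~\ref{lem:bid}, Max can guarantee $c$ from every initial ratio above $r$.

If the initial ratio is $r-\epsilon$, then Min's share of the budget is $(1-r)+\epsilon$. She is the maximizer for the weights $-w$, and $(-\Pot,-c)$ solves~\eqref{eq:pot} for these weights and the bias $1-r$. Lemma~\ref{lem:bid} thus gives her a strategy under which $\En(\pi^n)\le cn+H/\epsilon$ for all $n$. So Min can guarantee $c$ from every initial ratio below $r$.

Neither guarantee can be improved. Suppose that $r<1$ and $c'>c$. By Lemma~\ref{lem:RT}, there is $p\in(r,1]$ with $\MP(\RT^p(\G))<c'$. By the previous paragraph, applied to $p$, Min keeps the payoff below $c'$ from every initial ratio in $(r,p)$. Hence Max cannot guarantee $c'$ from these ratios. The case $r>0$ and $c'<c$ is symmetric.
\end{proof}

\begin{remark}{\bf Energy games and second-price auctions.}
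Two by-products of the proof in~\cite{AHI18} are retained. First, when $c=0$ and the initial ratio is $r+\epsilon$, Max can keep the energy positive from some finite initial energy. By Lemma~\ref{lem:bid}, any amount above $H/\epsilon$ suffices. Second, Max's new ratio can only be larger if he pays less than his bid when he wins, and Min still pays at least his bid under second-price rules. The theorem therefore also holds for second-price auctions.
\end{remark}

\begin{remark}\label{rem:taxman}{\bf Taxman bidding.}
Suppose that a fraction $\tau\in[0,1)$ of the winning bid goes to the loser and the rest goes to the bank. Put
\[
p=\frac{r+\tau(1-r)}{1+\tau}\qquad\text{and}\qquad\theta=\frac{1-\tau}{1+\tau}.
\]
Take potentials for the bias $p$, normalized so that $c=0$ and $H=\theta$. With ratio $r+1/x$ and total budget $x^2$, let Max bid $s/(1+\tau)$, where $s=\St(v)$. When either player pays this amount, the total becomes $x^2-\theta s$ and Max owns $r(x^2-\theta s)+x-d$, where $d=(1-p)s$ if he wins and $d=-ps$ if he loses. A larger payment by Min only helps him. Since $d^2\le s^2\le\theta s$, inequality~\eqref{eq:key} holds with $\theta s$ in place of $s$. So Max can guarantee $\MP(\RT^p(\G))$ from every ratio above $r$. Replacing $r$ by $1-r$ replaces $p$ by $1-p$, which gives the matching guarantee for Min. This recovers the value formula of~\cite{AHZ19} for $\tau<1$, with exactly optimal strategies.
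\end{remark}

\section{Discussion}
The proof separates two roles of the poorman rule. The first explains the bias of the coin. A payment of $s$ lowers Max's surplus over an $r$-fraction of the money by $(1-r)s$ if he makes it, and raises the surplus by $rs$ if Min makes it. By~\eqref{eq:step}, these are exactly the amortized weights that he gains and loses on the two sides of a coin of bias $r$. The second role explains why no error parameter is needed. Every payment shrinks the total budget, and this shrinkage covers the second-order term $d^2$ in~\eqref{eq:key}.

Under Richman bidding the total does not shrink, which is why Remark~\ref{rem:taxman} excludes $\tau=1$. For that rule, Almagor, Avni, and Ewaied~\cite{AAE26} recently studied the play that arises when both players use the strategies of~\cite{AHC19}, or both use those of~\cite{AJZ21}. The closed form of the square strategy may make the same question approachable for poorman bidding.

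\small
\begin{thebibliography}{10}

\bibitem{AAE26}
S.~Almagor, G.~Avni, and J.~Ewaied.
Analyzing the interaction of optimal strategies in mean-payoff bidding games.
arXiv:2608.07383, 2026.

\bibitem{AHC19}
G.~Avni, T.~A. Henzinger, and V.~Chonev.
Infinite-duration bidding games.
{\em J. ACM}, 66(4), 2019. arXiv:1705.01433.

\bibitem{AHI18}
G.~Avni, T.~A. Henzinger, and R.~Ibsen-Jensen.
Infinite-duration poorman-bidding games.
In {\em Proc. WINE}, 2018. Full version: arXiv:1804.04372.

\bibitem{AHZ19}
G.~Avni, T.~A. Henzinger, and {\DJ}.~\v{Z}ikeli\'c.
Bidding mechanisms in graph games.
In {\em Proc. MFCS}, 2019. arXiv:1905.03835.

\bibitem{AJZ21}
G.~Avni, I.~Jecker, and {\DJ}.~\v{Z}ikeli\'c.
Infinite-duration all-pay bidding games.
In {\em Proc. SODA}, pages 617--636, 2021. arXiv:2005.06636.

\bibitem{Azu67}
K.~Azuma.
Weighted sums of certain dependent random variables.
{\em T\^ohoku Math. J.}, 19(3):357--367, 1967.

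\bibitem{GG04}
S.~Gaubert and J.~Gunawardena.
The Perron--Frobenius theorem for homogeneous, monotone functions.
{\em Trans. Amer. Math. Soc.}, 356(12):4931--4950, 2004.

\bibitem{LLPSU99}
A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, and D.~H. Ullman.
Combinatorial games under auction play.
{\em Games and Economic Behavior}, 27(2):229--264, 1999.

\bibitem{LLPU96}
A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, and D.~Ullman.
Richman games.
In {\em Games of No Chance}, pages 439--449. Cambridge University Press, 1996.

\bibitem{Put05}
M.~L. Puterman.
{\em Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
Wiley, 2005.

\end{thebibliography}

\end{document}
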